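\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\times}
\newcommand{\dd}{\partial}
\newcommand{\G}{\Gamma}

\begin{document}

\title{A short proof that two dimensional links are null homotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Bartels and Teichner that every link of $2$--spheres
in $4$--space is link homotopic to the unlink. The proof adds tubes to the link
and takes them off again. It needs neither surgery theory nor immersed
concordances.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{link homotopy}, as defined by Milnor \cite{M}, a component of a link
may pass through itself but never through another component. Many links of
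circles in $\R^3$ remain essential under this relation, and Milnor detected them
in nilpotent quotients of the link group. For $2$--spheres in $\R^4$, Fenn and
Rolfsen \cite{FR} found an essential pair, but both of their spheres have double
points. Massey and Rolfsen \cite{MR} asked whether an embedded pair can be
essential. Bartels and Teichner \cite{BT} showed that it cannot, for any number
of components. The purpose of this note is to give a simpler proof.

\begin{thm}[Bartels--Teichner]\label{main}
A smooth embedding $L\colon S^2\amalg\dots\amalg S^2\hookrightarrow\R^4$ with
any number $n$ of components is link homotopic to the unlink.
\end{thm}

The proof in \cite{BT} first finds disjointly immersed $3$--balls in $D^5$
bounded by $L$. A candidate for their complement is built by spin bordism over
the free Milnor group, self-plumbed handles are glued in, and the result is
turned into $D^5$ by Kervaire--Milnor surgery and the h--cobordism theorem. Then
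Morse theory for immersed $3$--manifolds converts the balls into a link homotopy.
These two steps were extended to higher dimensions, which we do not treat, by
Bartels \cite{Ba} and by Borodzik, Powell and Teichner \cite{BPT}. The case of
two components also follows from the classification of Schneiderman and Teichner
\cite{ST}. A recent preprint of Ionin, Ivanov, Kuzminskiy and Mikhailov
\cite[Theorem F]{IIKM} shows that the balls can even be embedded. It combines a
structure theory for pronilpotent completions with a surgery theorem of Cochran,
and one still needs the second step to deduce Theorem~\ref{main} from it.

We do not construct the balls at all. Our argument has two independent parts.
\begin{itemize}
\item Any two links become isotopic after adding tubes, in such a way that the
loops on each tubed component lie as deep as we wish in the lower central series
of the group of the other components (Theorem~\ref{tubing}). This comes from
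applying transversality to a homotopy.
\item Once the depth is $n$, such an isotopy can be replaced by a link homotopy
of the spheres (Theorem~\ref{untubing}). Finger moves kill the loops, and the
Hurewicz theorem then removes the tubes from one component at a time.
\end{itemize}
Thus the only $5$--manifold that occurs is $S^4\x I$, the only Morse theory is
that of an embedded cobordism, and only surfaces have double points. Besides
textbook topology we quote Stallings' theorem, the fact that group rings of
finitely generated nilpotent groups are Noetherian, and the standard local
descriptions of generic homotopies and of embedded cobordisms. No result of
\cite{BT} is used.

Several ideas are borrowed. The results of Section~\ref{sec:groups} are due to
Milnor, to Bousfield and Kan \cite{BK} and to Cochran \cite{C}, and versions of
them are also the algebraic input of \cite{BT}. We include short proofs, based on
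the Artin--Rees property (compare \cite{BD}). The map in Lemma~\ref{homotopy}
represents Orr's invariant \cite{O}, whose vanishing for $2$--links is Cochran's
theorem. For classical links, Igusa and Orr \cite{IO} interpreted its vanishing
by surfaces whose loops are deep commutators. Imposing Milnor's relations by
finger moves is a key idea of \cite{BT}, and so is treating one component at a
time with a reordering in between. The contribution of this note is the route
through Theorems~\ref{tubing} and~\ref{untubing}.

\section{Nilpotent groups}\label{sec:groups}

We write $\G_1G=G$ and $\G_{k+1}G=[G,\G_kG]$, and $m^g=gmg^{-1}$.

\begin{lem}[Milnor]\label{milnor}
If $G$ is normally generated by $m_1,\dots,m_r$, then each element of
$\G_{r+1}G$ is a finite product of conjugates of elements
$[m_j,m_j^g]^{\pm1}$ with $g\in G$.
\end{lem}

\begin{proof}
Divide $G$ by these elements. Then the normal closure $H_j$ of $m_j$ is abelian,
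and the $H_j$ generate the group. So $\G_{r+1}$ is normally generated by
commutators $[y_0,[y_1,\dots[y_{r-1},y_r]\dots]]$ with entries in
$\bigcup H_j$. Two of the entries lie in the same $H_j$. As $H_j$ is normal and
abelian, the commutator is trivial.
\end{proof}

Let $N$ be a finitely generated nilpotent group. Then the ring $\Z N$ is
Noetherian \cite{H}. A $\Z N$--module is \emph{nilpotent} if some power of the
augmentation ideal annihilates it. A submodule is \emph{essential} if it meets
every nonzero submodule nontrivially.

\begin{lem}[Artin--Rees]\label{AR}
A finitely generated $\Z N$--module $V'$ with an essential nilpotent submodule
$V$ is nilpotent.
\end{lem}

\begin{proof}
We induct on the length of a central series of $N$ with cyclic factors, the
trivial group being clear. Let $z$ generate the last nontrivial term. It is
central, so $\tau=z-1$ is an endomorphism of $V'$. For large $s$ we have
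$V\subset\ker\tau^s=\ker\tau^{2s}$. Hence $\tau^sV'\cap V=0$, and so
$\tau^sV'=0$. Now $\ker\tau$ is a finitely generated module over
$N/\langle z\rangle$ in which $V\cap\ker\tau$ is essential, so it is nilpotent by
induction. Since $\tau^j$ embeds $\ker\tau^{j+1}/\ker\tau^j$ in $\ker\tau$, the
module $V'=\ker\tau^s$ is nilpotent too.
\end{proof}

From now on $F$ is the free group on $x_1,\dots,x_n$.

\begin{lem}[Bousfield--Kan]\label{BK}
Let $V$ be a nilpotent module over $N=F/\G_kF$ and let $q\ge2$. Then every class
$c\in H^q(N;V)$ pulls back to zero in $H^q(F/\G_mF;V)$ for some $m\ge k$.
\end{lem}

\begin{proof}
For $q=2$, the class $c$ defines an extension $V\to\widetilde N\to N$ in which
$\widetilde N$ is nilpotent. The projection $F\to N$ lifts to $\widetilde N$, and
the lift factors through some $F/\G_mF$. Over this group the extension splits.

For $q>2$, take a resolution $P_*\to\Z$ by finitely generated free
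$\Z N$--modules and let $\Omega\subset P_{q-1}$ be the image of $P_q$. Then $c$
is represented by a homomorphism $u\colon\Omega\to V$, and after replacing $V$ by
the image we may assume that $u$ is onto. Choose a submodule $Q\subset P_{q-1}$
maximal subject to $Q\cap\Omega=\ker u$, and put $V'=P_{q-1}/Q$. By maximality
$V$ is an essential submodule of $V'$, so $V'$ is nilpotent by Lemma~\ref{AR}.
Since $u$ extends to $P_{q-1}\to V'$, the class $c$ vanishes in $H^q(N;V')$.
Therefore it comes from $H^{q-1}(N;V'/V)$ under the connecting homomorphism. This
homomorphism commutes with pullback, so induction on $q$ finishes the proof.
\end{proof}

For $k\ge2$ let $Y_k$ be a $K(F/\G_kF,1)$ whose $1$--skeleton is the wedge of the
circles $x_1,\dots,x_n$. Attach a disk $D_i$ along each $x_i$ to obtain the
simply connected complex
\[
C_k=Y_k\cup D_1\cup\dots\cup D_n .
\]
Choose maps $Y_{k+1}\to Y_k$ that are the identity on the $1$--skeleton, and
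extend them by the identity on the disks. Their composites are maps $C_m\to C_k$
for $m\ge k$.

\begin{thm}[Cochran]\label{cochran}
For each $k\ge2$ there is an $m\ge k$ such that $\pi_4C_m\to\pi_4C_k$ is zero.
\end{thm}

\begin{proof}
Let $V$ be an abelian group and $q\ge2$. The $x_i$ form a basis of $H_1Y_m$, so
restriction is an isomorphism $H^q(C_m;V)\cong H^q(Y_m;V)$. By Lemma~\ref{BK},
any given class in this group dies when $m$ is increased enough.

Let $Z_4\to Z_3\to Z_2\to Z_1=C_k$ be the Whitehead tower, in which $Z_q$ is
$q$--connected. The only obstruction to lifting a map $C_m\to Z_{q-1}$ to $Z_q$
lies in $H^q(C_m;\pi_qC_k)$. Starting from the identity of $C_k$ and increasing
$m$ three times, we factor $C_m\to C_k$ up to homotopy through $Z_4$. But
$\pi_4Z_4=0$.
\end{proof}

\section{Tubes and fingers}\label{sec:moves}

We work smoothly in $S^4$. This suffices because a generic homotopy of surfaces
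misses the point at infinity. Theorem~\ref{main} is clear for $n=1$, so let
$n\ge2$. We will often use that an arc in a $4$--manifold can be perturbed to
miss finitely many arcs and singular disks. In particular, removing an arc does
not change the fundamental group.

A \emph{surface system} $S=(S_1,\dots,S_n)$ consists of generic immersions of
closed, connected, oriented surfaces into $S^4$ with pairwise disjoint images.
Generic means that the only singularities are transverse double points. We use
the same letter for an immersion and its image, but a \emph{loop on $S_i$} is
always a loop in the domain. Parametrizations can be ignored, since an
orientation preserving diffeomorphism of $S^2$ is homotopic to the identity.

A \emph{compression} of $S$ is a finite set $A$ of embedded disks $D\subset S^4$
with disjoint thickenings $D\x[-1,1]$, subject to two conditions:
\begin{itemize}
\item each thickening misses the double points and meets $S$ exactly in the
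annulus $\dd D\x[-1,1]$;
\item replacing these annuli by the disks $D\x\{\pm1\}$ turns each $S_i$ into a
single sphere.
\end{itemize}
We write $S/A$ for the resulting system of spheres, so that $S$ is obtained from
$S/A$ by adding \emph{tubes}. The thickenings may be taken as thin as we like.
Let $A_i$ consist of the disks with boundary on $S_i$, and put
\[
X_i=S^4-\bigcup_{j\ne i}(S_j\cup A_j).
\]
The set $S_j\cup A_j$ has the same regular neighborhood as the union of the
sphere $S_j/A_j$ with the core arcs of its tubes. Hence $\pi_1X_i$ is the
fundamental group of the complement of the spheres $S_j/A_j$, $j\ne i$. In
particular it is normally generated by $n-1$ meridians $m_j$.

We say that $(S,A)$ has \emph{depth $k$} if, for every $i$, all loops on $S_i$
lie in $\G_k\pi_1X_i$. We call $(S,A)$ \emph{null} if, for every $i$, they are
null homotopic in $X_i$.

A \emph{move} on $S_i$ is either a cusp homotopy, which creates a double point
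near a given regular point, or a finger move along an arc from $S_i$ to itself
whose interior misses $S$. The point or arc is the \emph{guide} of the move. A
move takes place in an arbitrarily small neighborhood of its guide, and
perturbing the guide changes the result only by an ambient isotopy. If the guide
misses $A$, then $A$ remains a compression, and $S/A$ undergoes the same move,
which is a link homotopy. We need two standard facts, see \cite{Ca} and
\cite[Chapter 1]{FQ}.
\begin{itemize}
\item[(F1)] If the guide of a finger move leads from a meridian $m$ around a loop
$g$ back to the same place on the surface, then $m$ and $m^g$ commute after the
move. They are the two circles of the linking torus at a new double point.
\item[(F2)] Homotopic generic immersions of a closed surface into a $4$--manifold
are related by a finite sequence of compactly supported ambient isotopies, moves
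and inverses of moves.
\end{itemize}
The following consequence is also well known.

\begin{lem}[Reordering]\label{reorder}
Let $f$ and $f'$ be homotopic generic immersions of $S^2$ into a $4$--manifold
$E$. Then there are finite sequences of moves on $f$ and on $f'$ whose results
differ by a compactly supported ambient isotopy of $E$.
\end{lem}

\begin{proof}
Take a sequence as in (F2). Isotopies can be shifted past the other steps by
transporting the guides. Suppose that an inverse move is followed by a move.
Seen from the immersion between them, both are moves. Their guides can be made
disjoint, and then the two steps can be done in the opposite order. After
finitely many such exchanges, all moves precede all inverse moves.
\end{proof}

\section{Deep tubings for embedded links}\label{sec:tubing}

Let $L$ and $L'$ be embedded links of $n$ two-spheres. Fix $k\ge2$, put
$N=F/\G_kF$, and let $N_i$ be the quotient of $N$ by the normal closure of $x_i$.
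Let $o_i$ be the center of $D_i\subset C_k$. Removing all centers from $C_k$
leaves a space with fundamental group $N$. Removing all but $o_i$ leaves one with
fundamental group $N_i$.

\begin{lem}\label{homotopy}
There is a map $\Phi\colon S^4\x I\to C_k$, independent of the height near both
ends and transverse to the $o_i$, such that $M_i=\Phi^{-1}(o_i)$ is an oriented
cobordism from $L_i$ to $L_i'$. If $\pi$ is the group of the link at either end,
then $\Phi$ induces an isomorphism $\pi/\G_k\pi\cong N$ taking meridians to
the $x_i$.
\end{lem}

\begin{proof}
Take $m$ from Theorem~\ref{cochran} and let $\pi=\pi_1(S^4-L)$. By Alexander
duality, $H_1\pi$ is free abelian on the meridians and $H_2(S^4-L)=0$, whence
$H_2\pi=0$. Stallings' theorem \cite{S} says that a homomorphism which is
bijective on $H_1$ and surjective on $H_2$ induces isomorphisms on all lower
central quotients. So a choice of oriented meridians gives
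$F/\G_mF\cong\pi/\G_m\pi$, and hence a map from the exterior of $L$ to $Y_m$.

Let $L_i\x D^2$ be a tubular neighborhood of $L_i$. Since $L_i$ is simply
connected and $Y_m$ is aspherical, we may assume that on $L_i\x S^1$ our map is
the projection onto the circle $x_i$. Extending by the projections
$L_i\x D^2\to D_i$, we get a map $S^4\to C_m$ under which the preimage of $o_i$
is $L_i$. Do the same for $L'$. Both maps become null homotopic in $C_k$. Let
$\Phi$ be a homotopy between them there, made transverse to the $o_i$.
\end{proof}

Next we recall embedded Morse theory \cite{R,BP}. If the height function on an
embedded cobordism $M^3\subset S^4\x I$ is Morse, then the level surface changes
by ambient isotopy except at the critical points. At a point of index $0$, $1$,
$2$ or $3$, respectively, a small trivial sphere is born, a tube is added along
an arc, a tube is removed, or a small trivial sphere dies. Suppose that only the
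indices $1$ and $2$ occur. Arcs in a level can be made disjoint from each other
and from the compressing disks of earlier tubes. So, as in Lemma~\ref{reorder},
we can isotope $M$ until all tubes are added simultaneously at height $1/4$ and
all removals take place simultaneously at height $3/4$.

\begin{thm}\label{tubing}
There is an embedded surface system $S$ with compressions $A$ and $B$ such that
$S/A$ is isotopic to $L$, $S/B$ is isotopic to $L'$, and $(S,A)$ has depth $k$.
\end{thm}

\begin{proof}
Take $\Phi$ and $M=\bigcup M_i$ from Lemma~\ref{homotopy}, perturbed so that the
height function on $M$ is Morse. The map $\Phi$ induces homomorphisms
\[
\rho_i\colon\pi_1\Big(S^4\x I-\bigcup_{j\ne i}M_j\Big)\longrightarrow N_i
\]
with the following properties.
\begin{itemize}
\item[(a)] $\rho_i$ kills every loop in $M_i$.
\item[(b)] On the group $G_i=\pi_1(S^4-\bigcup_{j\ne i}L_j)$ of the bottom level,
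$\rho_i$ has kernel $\G_kG_i$.
\end{itemize}
Indeed, (a) holds because $\Phi$ is constant on $M_i$, and (b) follows from
$\pi/\G_k\pi\cong N$ by killing the $i$th meridian.

We first remove the local minima and maxima of $M$, keeping (a) and (b). Let
$p\in M_i$ be a point of index $0$. By general position, a nearly vertical arc
descends from $p$, without meeting $M$ again, into the collar where $M$ is the
product $L\x[0,\varepsilon]$. Continue it along a path in $S^4-L$, still strictly
descending, until it ends on $M_i$ at a positive height. Call the whole arc
$\delta$. Cut off two short end pieces of the path $\Phi(\delta)$, and join the
new ends to the base point within $D_i-o_i$. This gives an element $g\in N$.
Since $\pi\to N$ is onto, we can choose the path in $S^4-L$ so that $g=1$. Choose
such an arc for every point of index $0$. In the same way, choose an arc
ascending to the collar of $L'$ for every point of index $3$. We may assume that
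all these arcs are disjoint.

Now replace two small balls of $M_i$ at the ends of each arc $\delta$ by a thin
cylinder $S^2\x\delta$, compatibly with orientations. In terms of level surfaces,
a small sphere is pinched off $L_i$, travels along $\delta$, and takes the place
of the sphere that was born at $p$. It can be turned over on the way, so that it
arrives with the correct orientation. Thus each point of index $0$ is traded for
one of index $2$, and each point of index $3$ for one of index $1$.

Removing the arcs does not change the domains of the $\rho_l$. By van Kampen's
theorem, inserting a cylinder into $M_i$ then adds one relation to the domain of
$\rho_l$ for each $l\ne i$. It identifies the oriented meridians at the two ends
of $\delta$, compared along $\delta$. Their images are $x_i$ and $x_i^g=x_i$, so
all $\rho_l$ descend to the new complements. Property (b) is unaffected. A loop
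in the new $M_i$ is homotopic, away from the other components, to a loop in the
union of the old $M_i$ and its arcs. Since $\Phi$ is constant on the old $M_i$
and each arc has $g=1$, property (a) persists as well.

Now only the indices $1$ and $2$ occur, and we isotope $M$ into the form
described before the theorem. Let $S$ be the level surface at height $1/2$. The
tubes added at height $1/4$ give a compression $A$ with $S/A$ isotopic to $L$,
and those removed at height $3/4$ give a compression $B$ with $S/B$ isotopic to
$L'$. Let $X\subset X_i$ be the complement of the surfaces $S_j$ and the
thickened disks of $A_j$, for all $j\ne i$. Then $X\x[0,1/2]$ misses the $M_j$
with $j\ne i$, and $\pi_1X=\pi_1X_i=G_i$. A loop on $S_i$ lies in $X$. At height
$1/2$ it is a loop in $M_i$, so $\rho_i$ kills it by (a). Pushing it down to
height $0$ and applying (b), we see that it lies in $\G_k\pi_1X_i$.
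\end{proof}

\section{Deep tubing implies link homotopy}\label{sec:untubing}

In this section $S$ is any surface system, and $A$ and $B$ are two compressions
of $S$. The disks of $A$ may intersect those of $B$ in any way.

\begin{lem}[Killing loops]\label{kill}
If $(S,A)$ has depth $n$, then it can be made null by finitely many finger moves
whose guides miss $A\cup B$.
\end{lem}

\begin{proof}
For each $i$, choose finitely many loops on $S_i$ that generate the fundamental
group of its domain. They lie in $\G_n\pi_1X_i$, and $\pi_1X_i$ is normally
generated by $n-1$ meridians. By Lemma~\ref{milnor}, they lie in the normal
closure of finitely many commutators $[m_j,m_j^g]$ with $j\ne i$. For every $i$
and every such commutator, choose a guide on $S_j$ as in (F1). By general
position, the guides are disjoint from each other, from $A\cup B$ and from the
chosen loops, and their interiors miss $S$.

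Perform all these finger moves. Removing thin neighborhoods of the guides from
the old $X_i$ does not change its fundamental group, and what remains lies in the
new $X_i$. There the commutators are trivial by (F1), and hence so are the chosen
loops.
\end{proof}

\begin{lem}[Removing tubes]\label{remove}
If $(S,A)$ is null, then $S/A$ and $S/B$ are link homotopic.
\end{lem}

\begin{proof}
We induct on the number of components of positive genus. If there are none, then
$A$ and $B$ are empty and there is nothing to prove. So suppose that $S_1$ has
positive genus.

For each $i\ge2$, fix null homotopies in $X_i$ of finitely many generating loops
on $S_i$. Let $K$ be the union of their images and of the disks of
$A_2,\dots,A_n$. This is a finite union of singular disks that misses
$S_1\cup A_1$. Put
\[
E=S^4-(S_2\cup\dots\cup S_n),\qquad f=S_1/A_1,\qquad f'=S_1/B_1,
\]
using thickenings so thin that $f$ misses $K$. Note that $f'$ misses
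$B_2,\dots,B_n$.

We claim that $f$ and $f'$ are homotopic in $E$. Since $X_1\subset E$, all loops
on $S_1$ are null homotopic in $E$, so $S_1$ lifts to the universal cover of $E$.
The lift extends over each thickened disk of $A_1$ and of $B_1$, because a
thickened disk is simply connected and is attached along a connected annulus.
This gives lifts of $f$ and $f'$ that are both homologous to the lift of $S_1$.
They are homotopic by the Hurewicz theorem, which proves the claim.

By Lemma~\ref{reorder}, moves in $E$ turn $f$ into some $h$ and $f'$ into some
$h'$ with $h=\psi(h')$, where $\psi$ is the end of an ambient isotopy with
compact support in $E$. Perturbing the guides one after another, we arrange that
the moves on $f$ avoid $K$ and that the moves on $f'$ avoid $B_2,\dots,B_n$. This
changes $h$ and $h'$ only by ambient isotopies in $E$, which we absorb into
$\psi$.

The map $\psi$ is the identity near $S_2,\dots,S_n$. Hence the surface system
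$T=(h,S_2,\dots,S_n)$ has the two compressions
\[
A^*=A_2\cup\dots\cup A_n\qquad\text{and}\qquad B^*=\psi(B_2\cup\dots\cup B_n).
\]
The pair $(T,A^*)$ is null, because $h$ is a sphere and misses the null
homotopies in $K$. So by induction $T/A^*$ and $T/B^*$ are link homotopic. But
$T/A^*$ is obtained from $S/A$ by moves on the first component. Likewise, $T/B^*$
is obtained from $S/B$ by moves on the first component followed by $\psi$. All of
these are link homotopies.
\end{proof}

\begin{thm}\label{untubing}
If $(S,A)$ has depth $n$, then $S/A$ and $S/B$ are link homotopic.
\end{thm}

\begin{proof}
The finger moves of Lemma~\ref{kill} miss $A\cup B$, so they change both $S/A$
and $S/B$ by link homotopies. After them, Lemma~\ref{remove} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{tubing} with $k=n$ and with $L'$ the unlink, and then apply
Theorem~\ref{untubing}.
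\end{proof}

\begin{rem}
The homotopy from $f$ to $f'$ in Lemma~\ref{remove} may cross the disks $A_j$ and
$B_j$, so it need not give a link homotopy of either compressed system.
Lemma~\ref{reorder} splits it into two parts supported near arcs and points, with
an isotopy in between. The first part then only has to avoid $A$, and the second
only $B$.
\end{rem}

\begin{rem}
Theorem~\ref{untubing} allows double points. The essential use of the hypothesis
that $L$ consists of embedded $2$--spheres is the equation $H_2(S^4-L)=0$ in
Lemma~\ref{homotopy}. It fails for the Fenn--Rolfsen example, and its analogue
fails for classical links with more than one component.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} A.~Bartels, \emph{Higher dimensional links are singular slice},
Math. Ann. 320 (2001), 547--576.

\bibitem{BT} A.~Bartels and P.~Teichner, \emph{All two dimensional links are null
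homotopic}, Geom. Topol. 3 (1999), 235--252.

\bibitem{BP} M.~Borodzik and M.~Powell, \emph{Embedded Morse theory and relative
splitting of cobordisms of manifolds}, J. Geom. Anal. 26 (2016), 57--87.

\bibitem{BPT} M.~Borodzik, M.~Powell and P.~Teichner, \emph{Link concordance
implies link homotopy}, arXiv:2503.04348.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions
and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BD} K.~S. Brown and E.~Dror, \emph{The Artin--Rees property and
homology}, Israel J. Math. 22 (1975), 93--109.

\bibitem{Ca} A.~Casson, \emph{Three lectures on new infinite constructions in
$4$--dimensional manifolds}, in: \`A la recherche de la topologie perdue, Progr.
Math. 62, Birkh\"auser, 1986, 201--244.

\bibitem{C} T.~D. Cochran, \emph{Link concordance invariants and homotopy
theory}, Invent. Math. 90 (1987), 635--645.

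\bibitem{FR} R.~Fenn and D.~Rolfsen, \emph{Spheres may link homotopically in
$4$--space}, J. London Math. Soc. (2) 34 (1986), 177--184.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$--manifolds},
Princeton University Press, 1990.

\bibitem{H} P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc.
London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{IO} K.~Igusa and K.~E. Orr, \emph{Links, pictures and the homology of
nilpotent groups}, Topology 40 (2001), 1125--1166.

\bibitem{IIKM} V.~Ionin, S.~O. Ivanov, A.~Kuzminskiy and R.~Mikhailov,
\emph{Pronilpotent completions of groups and concordance theory},
arXiv:2612.34007.

\bibitem{MR} W.~S. Massey and D.~Rolfsen, \emph{Homotopy classification of higher
dimensional links}, Indiana Univ. Math. J. 34 (1985), 375--391.

\bibitem{M} J.~Milnor, \emph{Link groups}, Ann. of Math. 59 (1954), 177--195.

\bibitem{O} K.~E. Orr, \emph{Homotopy invariants of links}, Invent. Math. 95
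(1989), 379--394.

\bibitem{R} C.~P. Rourke, \emph{Embedded handle theory, concordance and isotopy},
in: Topology of Manifolds (Georgia, 1969), Markham, 1970, 431--438.

\bibitem{ST} R.~Schneiderman and P.~Teichner, \emph{The group of disjoint
$2$--spheres in $4$--space}, Ann. of Math. 190 (2019), 669--750.

\bibitem{S} J.~Stallings, \emph{Homology and central series of groups},
J. Algebra 2 (1965), 170--181.

\end{thebibliography}

\end{document}
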